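# Large deviations of SLE₀₊ in the natural parametrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, as κ↓0, chordal SLE_κ parametrized by its Minkowski content satisfies a large deviation principle (LDP). The rate function is the Loewner energy of curves parametrized by arclength. The result holds for the whole curve in every simply connected domain in which the hyperbolic geodesic between the marked points has finite length, and this condition is necessary. In Hölder domains it holds in every Hölder norm of exponent less than 1. We also obtain the LDP in p-variation for all p>1, and we treat radial and multichordal SLE.

## 1. Introduction

For a continuous function $W$ with $W_0=0$, let $\partial_tg_t(z)=2/(g_t(z)-W_t)$ and $g_0(z)=z\in\mathbb H$. Put
$$F_t(z)=g_t^{-1}(z+W_t),\qquad \gamma(t)=\lim_{y\downarrow0}F_t(iy).$$
Chordal SLE$_\kappa$ is the curve $\gamma$ obtained from $W=\sqrt\kappa B$. The Loewner energy of a driving function $\lambda$ is $I_T(\lambda)=\frac12\int_0^T\dot\lambda^2\,dt$, or $\infty$ if $\lambda$ is not absolutely continuous. When it is finite, $\gamma^\lambda$ denotes the curve driven by $\lambda$. All LDPs are for $\kappa\downarrow0$, with speed $1/\kappa$.

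### Previous results

Wang [W] identified the Loewner energy as the rate function of SLE$_{0+}$. Peltola and Wang [PW] proved the LDP in the Hausdorff metric. Guskov [G] proved it for capacity-parametrized curves under locally uniform convergence.

The strongest version I know of is due to Abuzaid and Peltola [AP]. It gives the LDP for whole chordal, radial and multichordal curves, parametrized by capacity, in the uniform metric. Other variants of SLE are treated in [K, CHW, AHP].

Guskov [G, "Further comments"] asked for an LDP in the natural parametrization, and also proposed the $p$-variation and Besov topologies. To my knowledge these questions have remained open. The regularity and tail estimates in [FT, HY, Z2, Z3] concern fixed $\kappa$. Minkowski content is not continuous in the uniform metric, and its dimension varies with $\kappa$, so the contraction principle does not apply.

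### New results

Let $d=1+\kappa/8$ and
$$\mathcal M(A)=\lim_{r\downarrow0}\tfrac12\,r^{d-2}\operatorname{Area}\{z:\operatorname{dist}(z,A)\le r\}.$$
The factor $\frac12$ makes this the length of a smooth arc when $d=1$. Put $\Theta_t=\mathcal M(\gamma[0,t])$.

Fix a conformal map $\phi:\mathbb H\to D\subset\mathbb C$ and $T\in(0,\infty]$. On the compact interval $[0,T]$ define
$$\eta=\phi\circ\gamma,\qquad L_t=\int_0^t|\phi'(\gamma(u))|^d\,d\Theta_u ,$$
with $\eta$ defined at $0$ and $\infty$ by continuity. Thus $L_t-L_s=\mathcal M(\eta[s,t])$ for $0<s<t<\infty$.

The **natural parametrization** $\bar\eta:[0,\infty)\to\mathbb C$ is given by $\bar\eta(L_t)=\eta(t)$, and is constant after time $L_T$. Similarly, let $\eta^\lambda=\phi\circ\gamma^\lambda$, let $L^\lambda_t$ be the length of $\eta^\lambda[0,t]$, and let $\bar\eta^\lambda$ be the arclength parametrization, stopped at its endpoint.

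For $0<\theta\le1$ consider the condition
$$\int_0^{2\sqrt T}\big(y|\phi'(iy)|\big)^\theta\,\frac{dy}y<\infty.\tag{A$_\theta$}$$
Condition (A$_1$) says that the zero-energy curve $\phi(2i\sqrt t)$, $0<t<T$, has finite length. All the conditions (A$_\theta$) hold in the following two cases.

- $\phi=\mathrm{id}$ and $T<\infty$.
- $T\le\infty$ and the Riemann map $\mathbb D\to D$ is Hölder continuous, as it is for a bounded Lipschitz domain or a bounded quasidisc. Here $y|\phi'(iy)|\le C\min(y,1/y)^c$.

Let $V^p$ be the space of continuous paths on $[0,T]$ with norm $\|f\|_\infty+[f]_{p\text{-var}}$. Let $C^\alpha$ denote the Hölder space with norm $\|f\|_\infty+[f]_\alpha$.

**Theorem 1.** Let $p>1$ and $0<\alpha<1$.

(a) Assume (A$_1$). For small $\kappa$, the triple $(\eta,L,\bar\eta)$ is almost surely a well-defined element of $V^p\times C[0,T]\times C_b[0,\infty)$. It satisfies the LDP in this space with the good rate function that equals $I_T(\lambda)$ at $(\eta^\lambda,L^\lambda,\bar\eta^\lambda)$ and $\infty$ elsewhere.

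(b) If (A$_\theta$) holds for some $\theta<1$, then $C_b[0,\infty)$ can be replaced by $C^\alpha[0,\infty)$.

(c) For $T<\infty$, the path $t\mapsto\gamma(t^2)$ satisfies the LDP in $C^\alpha[0,\sqrt T]$, with the Loewner energy as good rate function.

(d) If (A$_1$) fails, then $L_T\to\infty$ in probability, so the conclusion of (a) fails.

The ranges of $p$ and $\alpha$ are optimal, because SLE$_\kappa$ is not rectifiable. By continuous embedding, (b) and (c) give LDPs in all Besov spaces of smoothness $s\in(0,1)$ on bounded intervals. Taking $D=\mathbb D$, $T=\infty$ and keeping only $\eta$ with the uniform norm recovers the chordal theorems of [G] and [AP]. The proof of Theorem 1 uses neither.

**Theorem 2.** Consider radial SLE$_\kappa$ in $\mathbb D$ from $1$ to $0$, or multichordal SLE$_\kappa$ in $\mathbb D$ with fixed endpoints and link pattern. For every $\alpha\in(0,1)$, the pairs $(L_\infty,\bar\eta)$, one for each curve, jointly satisfy the LDP in a product of copies of $\mathbb R\times C^\alpha[0,\infty)$. The good rate function is the radial or multichordal Loewner energy at pairs (length, arclength parametrization), and $\infty$ elsewhere.

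The proof has two main steps. We first show that $\Theta_1\to2$ with error probability $e^{-c/\kappa}$ for some $c>0$. We then apply this on many short time intervals, to show that inscribed polygons approximate the natural length with error probability $e^{-M/\kappa}$ for every $M$.

## 2. Tools

Throughout, $\kappa$ is small, constants do not depend on $\kappa$, and $o(1)$ refers to $\kappa\downarrow0$. We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm and set
$$q=\frac1{2\kappa},\qquad \ell([s,t])=2\sqrt t-2\sqrt s,\qquad \Theta([s,t])=\Theta_t-\Theta_s,\qquad J_k=[4^{k-1},4^k].$$

### 2.1 Known facts

**(F1)** [RS] For $\kappa\le4$, the curve $\gamma$ is simple, lies in $\mathbb H$ for $t>0$, and tends to $\infty$. It is scale invariant. For a finite stopping time $s$, the curve $\gamma^s=F_s^{-1}(\gamma(s+\cdot))$ is an SLE$_\kappa$ independent of $\mathcal F_s$, driven by $W_{s+\cdot}-W_s$.

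**(F2)** [FS, Theorem 2] If $I_\infty(\lambda)<\infty$, then $\gamma^\lambda$ exists, is simple, and lies in $\mathbb H$ for $t>0$. The map $t\mapsto\gamma^\lambda(t^2)$ is Lipschitz on bounded intervals.

**(F3)** [LR, Theorem 1.1], [Z1, §2.3] Almost surely $\Theta$ is finite, continuous and strictly increasing, with $\Theta_0=0$. Moreover, for all $0<s<t$ and all conformal $f$ on $\mathbb H$,
$$\mathcal M(f(\gamma[s,t]))=\int_s^t|f'(\gamma(u))|^d\,d\Theta_u .$$
The limit $\hat c_\kappa=\lim_{r\downarrow0}r^{d-2}\,\mathbb P[\operatorname{dist}(i,\gamma)\le r]$ exists. The expectation of the measure $\gamma_*(d\Theta)$ has density $\frac12\hat c_\kappa(\operatorname{Im}z)^{d-2}(\sin\arg z)^{8/\kappa-1}$.

**(F4)** [LW, §2] Let $\Upsilon_t$ be half the conformal radius of $\mathbb H\setminus\gamma[0,t]$ at $i$. It decreases continuously from $1$ to $\Upsilon_\infty$, and
$$\lim_{r\downarrow0}r^{d-2}\,\mathbb P[\Upsilon_\infty\le r]=c_\kappa^*:=2\Big/\int_0^\pi\sin^{8/\kappa}x\,dx .$$

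**(F5)** (Koebe) For conformal $f$ on $\mathbb H$, the function $\log(\operatorname{Im}z\,|f'(z)|)$ is 2-Lipschitz for the metric $|dz|/\operatorname{Im}z$. In particular, $|f'(x+iy)|\le(1+|x|/y)^4|f'(iy)|$.

### 2.2 Tame variables

Call a nonnegative random variable $X=X^\kappa$ **tame** if $\|X\|_{c/\kappa}\le C$ for some $c,C>0$ and all $\kappa\le\kappa_0$. A family is *uniformly tame* if the same $c,C,\kappa_0$ work for all its members.

**(T1)** Sums, products and positive powers of tame variables are tame, by Hölder's inequality.

**(T2)** A tame variable satisfies $\mathbb P[X>R]\le(C/R)^{c/\kappa}$. Conversely, if $\mathbb P[X>R]\le CR^{-c/\kappa}$ for all $R\ge C$, then $X$ is tame, by integrating the tail.

**(T3)** Let $X_i$ be uniformly tame and $w_i\ge0$. Then $\|\sum w_iX_i\|_{c/\kappa}\le C\sum w_i$. If $\sum w_i^m<\infty$ for some $m>0$, then $\sup_iw_iX_i$ is tame. To see this, bound its $(c/\kappa)$-th power by the sum of the powers.

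**(T4)** Let $X$ be a continuous process on $J_0$ such that the ratios $|X_t-X_s|/|t-s|^{1-\kappa}$ are uniformly tame. Then $[X]_{1-\varepsilon}$ is tame for each $\varepsilon\in(0,1)$. To see this, apply (T3) to the intervals $J$ of the dyadic subdivisions of $J_0$, with weights $|J|^{\varepsilon/2}$, and use Kolmogorov's chaining.

We say that $X\to x$ **exponentially** if for each $\varepsilon>0$ there is $c>0$ with $\mathbb P[|X-x|>\varepsilon]\le e^{-c/\kappa}$ for small $\kappa$.

### 2.3 A criterion for the LDP

We use a form of Azencott's method [A]. Suppose that $V=V^\kappa$ satisfies an LDP in a metric space with good rate function $I$, and let $I(v)<\infty$. Let $X=X^\kappa$ take values in a metric space. Write $X\rightsquigarrow x$ (at $v$) if for all $\varepsilon,M>0$ there is an open set $U\ni v$ with
$$\mathbb P[V\in U,\ \operatorname{dist}(X,x)>\varepsilon]\le e^{-M/\kappa}\quad\text{for small }\kappa.$$

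**Lemma 3.**

1. Finitely many relations $\rightsquigarrow$ hold jointly, and continuous maps preserve them.
2. Suppose $X_n\rightsquigarrow x_n$, $x_n\to x$, and $\lim_n\limsup_\kappa\kappa\log\mathbb P[\operatorname{dist}(X,X_n)>\varepsilon]=-\infty$ for all $\varepsilon>0$. Then $X\rightsquigarrow x$. The last hypothesis holds if $\|\operatorname{dist}(X,X_n)\|_{c/\kappa}\le\delta_n\to0$.
3. If $X\ge0$, $X\rightsquigarrow x$ and $\|X\|_{c/\kappa}\le C$, then $x\le Ce^{I(v)/c}$.
4. Let $X,x$ be paths with $[X]_\beta$ tame and $[x]_\beta<\infty$. If $X\rightsquigarrow x$ uniformly, then $X\rightsquigarrow x$ in $C^\alpha$ for $\alpha<\beta$. On a bounded interval, pointwise convergence suffices.
5. If $X\rightsquigarrow\Phi(v)$ at every $v$ with $I(v)<\infty$, then $X$ satisfies the LDP with good rate function $\mathcal I(x)=\inf\{I(v):\Phi(v)=x\}$.

*Proof.* Items 1 and 2 follow from union bounds and Markov's inequality.

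For 3, suppose $x>R>Ce^{I(v)/c}$. For a suitable $U\ni v$, both $\mathbb P[V\in U,X\le R]$ and $\mathbb P[X>R]$ decay at rates larger than $I(v)$. This contradicts the LDP lower bound for $\mathbb P[V\in U]$.

For 4, choose $R$ with $\mathbb P[[X]_\beta>R]\le e^{-M/\kappa}$. On the complementary event use $[f]_\alpha\le[f]_\beta^{\alpha/\beta}(2\|f\|_\infty)^{1-\alpha/\beta}$ with $f=X-x$. On a bounded interval, a fine finite grid controls $\|f\|_\infty$ on this event.

For 5, we first show that $\Phi$ is continuous on $\{I\le m\}$. Given $v$ in this set and $\varepsilon>0$, take $U$ as in the definition with $M=m+1$. For $v'\in U$ with $I(v')\le m$, take a corresponding $U'\subset U$. Since $\mathbb P[V\in U']>2e^{-M/\kappa}$ for small $\kappa$, some outcome of $X$ is within $\varepsilon$ of both $\Phi(v)$ and $\Phi(v')$. This proves continuity, so $\mathcal I$ is a good rate function.

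If $G\ni\Phi(v)$ is open and $M>I(v)$, then $\mathbb P[X\in G]\ge\mathbb P[V\in U]-e^{-M/\kappa}$ for a suitable $U\ni v$. This gives the lower bound.

If $F$ is closed and $m<\inf_F\mathcal I$, cover $\{I\le m\}$ by finitely many open sets $U_i$ with $\mathbb P[V\in U_i,X\in F]\le e^{-m/\kappa}$. The LDP upper bound for $\mathbb P[V\notin\bigcup U_i]$ then gives the upper bound for $F$. ∎

## 3. Estimates for the curve

The first lemma uses a reverse-flow martingale of the kind introduced in [RS]. The underlying identity also appears in [FS].

**Lemma 4.** Let $z=x+iy\in\mathbb H$ and $\sigma=\sqrt{y^2+4t}$. Then
$$y\le\operatorname{Im}F_t(z)\le\sigma,\qquad |F_t'(z)|\operatorname{Im}F_t(z)\ge y,\qquad|\operatorname{Re}F_t(iy)|\le2\sup_{[0,t]}|W|,\tag{1}$$
$$\mathbb E\big[(\sigma|F_t'(iy)|/y)^{1/\kappa}\big]\le4\sigma/y.\tag{2}$$

*Proof.* For $s\le t$ put $U_s=W_t-W_{t-s}$ and $Z_s=X_s+iY_s=g_{t-s}(F_t(z))-W_{t-s}$. Then $Z_0=z$, $Z_t=F_t(z)$ and $dZ=-2Z^{-1}ds+dU$. Define
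$$S_s=\log\frac{|Z_s|^2}{Y_s^2}\ge0,\qquad A_s=\int_0^s\frac{4X^2}{|Z|^4}\,du\ge0 .$$
Direct differentiation gives $\partial_sY^2=4e^{-S}$ and $|F_t'(z)|\,Y_t=ye^{A_t}$. This proves the first two claims in (1). The drift of $X$ points towards $0$. So when $x=0$, considering the last zero of $X$ shows that $|X_t|$ is at most the oscillation of $U$. This proves the third claim.

Now let $x=0$. The martingale $N=\int2X|Z|^{-2}dU$ has $\langle N\rangle=\kappa A$. By Itô's formula,
$$dS=dN-2\,dA-\kappa\frac{X^2-Y^2}{|Z|^4}ds\le dN-2\,dA+\frac\kappa2\,d\log Y .$$
Hence $e^{2(S+A)/\kappa}\le(\sigma/y)\,e^{2(N-A)/\kappa}$. The last exponential is a positive local martingale started at 1, so
$$\mathbb P\Big[\sup_{s\le t}(S_s+A_s)>a\Big]\le(\sigma/y)e^{-2a/\kappa},\qquad a\ge0.$$
Off this event, $Y_t\ge e^{-a/2}\sigma$, and so $\Lambda:=\sigma|F_t'(iy)|/y\le e^{3a/2}$. Thus $\mathbb P[\Lambda^{1/\kappa}>u]\le(\sigma/y)u^{-4/3}$ for $u\ge1$. Integrating gives (2). ∎

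Let $J=[t,t+h]$ with $t,h\le1$, and let $\rho\in\{1,d\}$. We claim that, uniformly in $J$,
$$\Big\|\int_0^{2\sqrt h}|F_t'(iy)|^\rho y^{\rho-1}dy\Big\|_q\le2^{\rho-1}\int_0^{2\sqrt h}\frac y\sigma\Big(\frac{12}y\Big)^{2\kappa}dy\le(1+o(1))\,h^{-\kappa}\ell(J).\tag{3}$$
The first step uses Minkowski's inequality, (2), and $y\le\sigma\le3$. The second is Chebyshev's integral inequality: $y/\sigma$ is nondecreasing, $y^{-2\kappa}$ is decreasing, and $\int_0^{2\sqrt h}(y/\sigma)\,dy=\ell(J)$. In particular,
$$\|\gamma(1)-F_1(iy)\|_q\le y\qquad(0<y\le1).\tag{4}$$

**Lemma 5.** On $J_0$, the variables $[\gamma]_{1-\varepsilon}$, $\max|\gamma|$ and $\max1/\operatorname{Im}\gamma$ are tame. Moreover, $\gamma(t)\to2i\sqrt t$ exponentially, in the supremum norm on each compact subinterval of $(0,\infty)$.

*Proof.* Let $[t,t+h]\subset J_0$, $y=2\sqrt h$ and $\omega=h^{-1/2}\sup_{u\le h}|W_{t+u}-W_t|$. The variable $\omega$ has the law of $\sqrt\kappa\sup_{[0,1]}|B|$, so it is tame. By (1) for the shifted driving function, $F_{t+h}(iy)=F_t(w)$ with $y\le\operatorname{Im}w\le\sqrt2y$ and $|\operatorname{Re}w|\le\omega y$. By (F5),
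$$|F_{t+h}(iy)-F_t(iy)|\le C(1+\omega)^5\int_0^y|F_t'(iu)|\,du .$$
Also $|\gamma(s)-F_s(iy)|\le\int_0^y|F_s'(iu)|\,du$ for $s=t,t+h$. By (3), the ratios $|\gamma(t+h)-\gamma(t)|/h^{1-\kappa}$ are uniformly tame. So $[\gamma]_{1-\varepsilon}$ is tame by (T4), and $\max|\gamma|$ is tame by (1).

By (1), (2) and (4), for $x,\delta>0$ and $y\le1$,
$$\mathbb P[\operatorname{Im}\gamma(1)\le x-\delta]\le\frac{12}y\Big(\frac x2\Big)^{1/\kappa}+\Big(\frac y\delta\Big)^q.\tag{5}$$
Taking $(x,\delta,y)=(2/R,1/R,1/R^2)$ shows that $1/\operatorname{Im}\gamma(1)$ is tame. By scaling, the variables $1/\operatorname{Im}\gamma(t)$, $t\in J_0$, are uniformly tame. By (T1), the process $1/\operatorname{Im}\gamma$ then satisfies the hypothesis of (T4), so its maximum is tame.

Taking $x=2-\delta$ and $y=\delta/2$ in (5), and using (1), gives $\gamma(1)\to2i$ exponentially. Scaling, a finite grid and the tame Hölder bound give the uniform statement. ∎

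We record two consequences. For $0<b<2$ put $p_k=\mathbb P[\min_{J_k}\operatorname{Im}\gamma\le b]$. By scaling and Lemma 5, $p_k\to0$ for each $k\ge1$, and $p_k\le C2^{-6k}$. Therefore
$$\sum_{k\ge1}4^kp_k^{1/2}\to0.\tag{6}$$
By scaling, this implies $\mathbb P[\inf_{t\ge4}\operatorname{Im}\gamma(t)\le2]\to0$. Together with (1), it follows that for each $\delta>0$ the event
$$E_\delta=\big\{\gamma\cap\{\operatorname{Im}z\le2\}\subset\{|\operatorname{Re}z|\le\delta\}\big\}\quad\text{satisfies}\quad\mathbb P[E_\delta]\to1.\tag{7}$$

## 4. The constant in the Green's function

The construction in [LR] gives no formula for $\hat c_\kappa$. We determine its asymptotics.

**Lemma 6.** $\hat c_\kappa/c^*_\kappa\to1$.

*Proof.* Fix a small $a>0$. Let $\delta=a^2$, $0<r<a$ and $\Delta=\operatorname{dist}(i,\gamma)$. Let $\tau$ be the first time at which $\Upsilon_t=r/a$.

On $\{\tau<\infty\}$ put $f(z)=F_\tau(z\operatorname{Im}g_\tau(i))$. Then $w=f^{-1}(i)$ has the form $x+i$, and $|f'(w)|=r/a$. The curve $\tilde\gamma=f^{-1}(\gamma[\tau,\infty))$ is an SLE$_\kappa$ independent of $\mathcal F_\tau$. Let $\tilde\Delta=\operatorname{dist}(w,\tilde\gamma)$, and let $\tilde\Upsilon$ be half the conformal radius of $\mathbb H\setminus\tilde\gamma$ at $w$. Then $\Upsilon_\infty=(r/a)\tilde\Upsilon$.

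Suppose $\min(\Delta,\Upsilon_\infty)\le r$. By Koebe's quarter theorem, $\Upsilon_\infty\le2r$. Hence $\tau<\infty$, $\tilde\Upsilon\le2a$ and $\tilde\Delta\le4a$. Suppose also that $E_\delta$ holds for $\tilde\gamma$. Then $|\tilde\Delta-|x||\le\delta$.

The two open unit discs centred at $i\pm(1+\delta)$ lie in different components of $\mathbb H\setminus\tilde\gamma$. The component of $w$ therefore omits one of them. If $|x|>\delta$, it contains the other, and $w$ lies in that disc. At distance $s$ from a unit circle, half the conformal radius is $s-s^2/2$ for the interior and $s+s^2/2$ for the exterior in the Riemann sphere. By monotonicity of the conformal radius, $\tilde\Upsilon=|x|+O(a^2)$.

The growth theorem for $f$ on $B(w,1)$ gives $\Delta=(r/a)(\tilde\Delta+O(a^2))$. Hence $|\Delta-\Upsilon_\infty|\le Car$, with $C$ universal.

The event that $\tau<\infty$ and $E_\delta$ fails for $\tilde\gamma$ has probability at most $\epsilon_r:=\mathbb P[\Upsilon_\infty\le r/a]\,\mathbb P[E_\delta^c]$. We have shown that
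$$\mathbb P[\Upsilon_\infty\le(1-Ca)r]-\epsilon_r\le\mathbb P[\Delta\le r]\le\mathbb P[\Upsilon_\infty\le(1+Ca)r]+\epsilon_r .$$
Divide by $c_\kappa^*r^{2-d}$ and let $r\downarrow0$. This gives $|\hat c_\kappa/c^*_\kappa-1|\le Ca+a^{-1}\mathbb P[E_\delta^c]$. Now let $\kappa\downarrow0$, using (7), and then let $a\downarrow0$. ∎

In the coordinates $z=y(u+i)$, the expected content measure in (F3) is
$$y^{d-1}dy\,\pi_\kappa(du),\qquad\pi_\kappa(du)=\tfrac12\hat c_\kappa(1+u^2)^{1/2-4/\kappa}du.\tag{8}$$
Since $2/c_\kappa^*=\int_{\mathbb R}(1+u^2)^{-1-4/\kappa}du$, Lemma 6 and Laplace's method give
$$\pi_\kappa(\mathbb R)\to1,\qquad\int(1+|u|)^8\,\pi_\kappa(du)\to1.\tag{9}$$

## 5. Estimates for the natural length

**Proposition 7.** Uniformly over intervals $J\subset[0,1]$,
$$\|\Theta(J)\|_q\le(1+o(1))\,|J|^{-\kappa}\ell(J),\tag{10}$$
and the variables $|J|^{3\kappa}\ell(J)/\Theta(J)$ are uniformly tame. Moreover, $\Theta_t\to2\sqrt t$ exponentially for each $t$.

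*Proof.* We approximate $\Theta$ by sums of conditional expectations, as Lawler and Sheffield do in [LS].

Let $\nu$ be the expected content measure of $\gamma[0,1]$. It is dominated by (8) and supported in $\{\operatorname{Im}z\le2\}$. For $J=[t,t+h]$, (F1) and (F3) give
$$\Psi(J):=\mathbb E[\Theta(J)\mid\mathcal F_t]=h^{d/2}\int|F_t'(\sqrt h\,z)|^d\,\nu(dz).\tag{11}$$
By (F5), (9) and (3),
$$\|\Psi(J)\|_q\le(1+o(1))\,|J|^{-\kappa}\ell(J).\tag{12}$$
In particular $\mathbb E\Theta_1<\infty$.

*Step 1: upper bound.* Let $\Psi_n(J)$ be the sum of $\Psi(J')$ over the $2^n$ equal subintervals $J'$ of $J$. Then $\Psi_n(J)\to\Theta(J)$ in $L^1$. Indeed, write $\Theta=\Theta\wedge R+(\Theta-R)^+$. For the first process, orthogonality bounds the mean square error by $R$ times the expected largest increment, which tends to $0$ by continuity. The second process contributes at most $2\mathbb E(\Theta_1-R)^+$ in $L^1$.

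If $J'=[s,s']$ has halves $J'_-$ and $J'_+$, then
$$\Psi(J'_-)+\Psi(J'_+)-\Psi(J')=\Psi(J'_+)-\mathbb E[\Psi(J'_+)\mid\mathcal F_s].$$
So $\Psi_{n+1}(J)-\Psi_n(J)$ is a sum of martingale differences $\xi_j$. Burkholder's inequality [B] and Minkowski's inequality give $\|\sum\xi_j\|_q\le q(\sum\|\xi_j\|_q^2)^{1/2}$ for $q\ge2$. Also $\max\ell(J')\le2^{-n/2}\ell(J)$, so $\sum\ell(J')^2\le2^{-n/2}\ell(J)^2$. By (12),
$$\|\Psi_{n+1}(J)-\Psi_n(J)\|_q\le Cq\,2^{n\kappa-n/4}|J|^{-\kappa}\ell(J).$$
Summing, for $\kappa\le1/8$ we get
$$\|\Theta(J)-\Psi_n(J)\|_q\le Cq\,2^{-n/8}|J|^{-\kappa}\ell(J).\tag{13}$$
For $n=n_\kappa:=\lceil\kappa^{-1/2}\rceil$ we have $q2^{-n/8}\to0$ and $2^{n\kappa}\to1$. Now (12) and (13) give (10).

*Step 2: a deterministic lower bound for $\Psi$.* Let $b<2$. By (8) and (9), the expected content of $\gamma\cap\{\operatorname{Im}z\le b\}$ tends to $b$. The part traced after time 1 has expectation at most
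$$\sum_{k\ge1}\|\Theta_{4^k}\|_2\,p_k^{1/2}\le C\sum_{k\ge1}4^kp_k^{1/2}\to0,$$
by (10), scaling and (6). So $\liminf\nu(\mathbb H)\ge2$. The image of $\nu$ under $\operatorname{Im}$ has a density $\varrho\le1+o(1)$ on $(0,2)$. Hence $\varrho\to1$ in $L^1(0,2)$.

For $J=[t,t+h]\subset[0,1]$ let $\chi(y)=\sqrt h\,y/\sqrt{hy^2+4t}$, $0<y\le2$. Then
$$\sqrt h\,\chi(y)\ge hy/2,\qquad\sqrt h\int_0^2\chi=\ell(J),\qquad\sup\chi\le\int_0^2\chi .$$
The last inequality holds because $\chi$ is nondecreasing and $\chi(y)/y$ is nonincreasing. By (1) and (11),
$$\Psi(J)\ge h^{d/2}\int_0^2\chi^d\varrho\,dy\ge h^{d-1}\sqrt h\int_0^2\chi(y)\,(y/2)^{d-1}\varrho(y)\,dy .$$
Since $(y/2)^{d-1}\varrho\to1$ in $L^1(0,2)$, the right side is at least $(1-o(1))h^\kappa\ell(J)$, uniformly in $J$. Therefore, for all $n$,
$$\Psi_n(J)\ge(1-o(1))\,2^{-n\kappa}|J|^\kappa\ell(J).\tag{14}$$

*Step 3: tails.* Take $J=[0,1]$ and $n=n_\kappa$. By Markov's inequality, (10) bounds the upper deviations of $\Theta_1$ from 2, while (13) and (14) bound the lower deviations. So $\Theta_1\to2$ exponentially. Scaling gives the statement for every $t$.

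For general $J$ and $R\ge8$, take $n=\lfloor\kappa^{-1}\log_2(R/4)\rfloor$. Then (14) gives $\Psi_n(J)\ge2R^{-1}|J|^\kappa\ell(J)$. For small $\kappa$ we have $Cq2^{-n/8}\le R^{-2}$ for all $R\ge8$. By (13),
$$\mathbb P\big[\Theta(J)\le R^{-1}|J|^\kappa\ell(J)\big]\le\big(R^{-1}|J|^{-2\kappa}\big)^q .$$
Replace $R$ by $R|J|^{-2\kappa}$ and apply (T2). ∎

For a conformal map $\phi$ on $\mathbb H$, put $r_k=2^k|\phi'(i2^k)|$.

**Corollary 8.** Let $0<\varepsilon<1$ and $\beta=\frac{1-\varepsilon}{1+\varepsilon}$. There are uniformly tame variables $H_k\ge1$, $k\in\mathbb Z$, not depending on $\phi$, with the following properties. We have $\operatorname{Im}\gamma\ge2^k/H_k$ on $J_k$. For $s<t$ in $J_k$ and $u=4^{-k}(t-s)$,
$$|\eta(t)-\eta(s)|\le H_kr_ku^{1-\varepsilon},\qquad H_k^{-1}r_k^du^{1+\varepsilon}\le L_t-L_s\le H_kr_k^du^{1-\varepsilon},\tag{15}$$
$$|\eta(t)-\eta(s)|\le H_k^2\,r_k^{1-d\beta}(L_t-L_s)^\beta.\tag{16}$$
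Here $L_t-L_s$ stands for $\int_s^t|\phi'(\gamma)|^d\,d\Theta$.

*Proof.* By scaling we may take $k=0$. For $\phi=\mathrm{id}$, the upper bounds in (15) follow from Lemma 5, (10) and (T4). For the lower bound, apply (T3) to the variables $|J|^{3\kappa}\ell(J)/\Theta(J)$ over the dyadic subdivisions of $J_0$, with weights $|J|^{\varepsilon/2}$. Every $[s,t]\subset J_0$ contains such an interval of length at least $(t-s)/4$.

By Lemma 5, $\gamma(J_0)$ lies in the convex set $\{|z|\le K,\ \operatorname{Im}z\ge1/K\}$ for a tame $K\ge2$. On this set, (F5) gives $K^{-C}\le|\phi'|/r_0\le K^C$. This proves (15) for all $\phi$, and (16) follows from (15). ∎

## 6. Polygons approximate the natural length

**Proposition 9.** Fix $0<s<t<\infty$. Let $h=(t-s)/n$, $t_j=s+jh$ and $P_n=\sum_{j<n}|\eta(t_{j+1})-\eta(t_j)|^d$. For every $\varepsilon>0$,
$$\lim_{n\to\infty}\limsup_{\kappa\downarrow0}\kappa\log\mathbb P\big[|L_t-L_s-P_n|>\varepsilon\big]=-\infty .$$

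*Proof.* For a large integer $m$ put $\ell_m=\ell([m,m+1])\asymp m^{-1/2}$. Let $G_m$ be the event
$$\sup_{u\in[m,m+1]}|\gamma(u)-2i\sqrt u|\le\frac1m,\qquad|\Theta_{m+1}-\Theta_m-\ell_m|\le\frac1m .$$
By Lemma 5 and Proposition 7, $\mathbb P[G_m^c]\le e^{-c_m/\kappa}$ for some $c_m>0$ and small $\kappa$.

On $G_m$, the arc $\gamma[m,m+1]$ lies in the disc of radius 2 about $z_0=2i\sqrt m$. By Koebe's theorem, $f'/f'(z_0)=1+O(m^{-1/2})$ on that disc, uniformly over conformal maps $f$ on $\mathbb H$. So on $G_m$, simultaneously for all such $f$,
$$\frac{|f(\gamma(m+1))-f(\gamma(m))|^d}{\mathcal M(f(\gamma[m,m+1]))}=\ell_m^{\,d-1}\big(1+O(m^{-1/2})\big).\tag{17}$$
Given $\delta>0$, fix $m$ so large that this ratio lies in $[1-\delta,1+\delta]$ for all small $\kappa$.

Let $n$ be so large that $mh\le s$. Call $j$ *good* if $G_m$ holds for the SLE curve $u\mapsto h^{-1/2}\gamma^{t_j-mh}(hu)$, and *bad* otherwise. Write $\Delta_j$ for the increment over $[t_j,t_{j+1}]$. Applying (17) with $f(z)=\phi(F_{t_j-mh}(\sqrt h\,z))$ gives
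$$\big||\Delta_j\eta|^d-\Delta_jL\big|\le\delta\,\Delta_jL\qquad\text{for good }j .$$

Whether $j$ is good depends only on the increments of $W$ on $[t_j-mh,t_{j+1}]$. These events are therefore independent within each residue class modulo $m+1$. If at least $N(m+1)$ indices are bad, then some class contains $N$ of them. This has probability at most $n^Ne^{-Nc_m/\kappa}$.

If fewer indices are bad, then (15), with Hölder exponent $\frac12$, gives
$$|L_t-L_s-P_n|\le\delta(L_t-L_s)+N(m+1)\max_j\big(\Delta_jL+|\Delta_j\eta|^d\big)\le H\big(\delta+N(m+1)n^{-1/2}\big).$$
Here $H$ is tame and does not depend on $\delta,m,N,n$.

Given $M$, choose $R$ with $\mathbb P[H>R]\le e^{-M/\kappa}$. Then take $\delta=\varepsilon/(2R)$, the corresponding $m$, and $N\ge M/c_m$. For every large $n$, the probability in the statement is at most $(1+n^N)e^{-M/\kappa}$ for small $\kappa$. ∎

## 7. Proof of Theorem 1

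By Schilder's theorem, $V=W$ satisfies the LDP with good rate function $I_\infty$ under locally uniform convergence. Fix $\lambda$ with $I_\infty(\lambda)<\infty$. By Lemma 3(5), for (a)–(c) it suffices to prove the corresponding relations $\rightsquigarrow$ at $\lambda$. The resulting rate function is the stated one, because the curve up to time $T$ determines $\lambda|_{[0,T]}$, and $\lambda$ can be continued as a constant.

By scaling, assume $T=1$ or $T=\infty$. The index $k$ ranges over $k\le0$ or over $\mathbb Z$, respectively. By (F5), condition (A$_\theta$) is equivalent to $\sum_kr_k^\theta<\infty$. In particular it implies (A$_1$).

**Step 1: fixed times.** The value $F_t(iy)$ depends continuously on $W$, by Grönwall's inequality for the reverse flow. By (4), scaling and Lemma 3(2), $\gamma(t)\rightsquigarrow\gamma^\lambda(t)$. Hence $\eta(t)\rightsquigarrow\eta^\lambda(t)$ for $0<t<\infty$.

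Since $d\to1$, we get $P_n\rightsquigarrow\sum_j|\eta^\lambda(t_{j+1})-\eta^\lambda(t_j)|$. These sums converge to the length of $\eta^\lambda[s,t]$, which is finite by (F2). Proposition 9 and Lemma 3(2) give
$$L_t-L_s\rightsquigarrow\operatorname{length}\eta^\lambda[s,t],\qquad0<s<t<\infty.\tag{18}$$

This step makes no assumption on $\phi$. For $\lambda=0$ we have $\mathbb P[W\in U]\to1$ for every neighbourhood $U$, so (18) gives convergence in probability. Letting $s\downarrow0$ and $t\uparrow T$ proves (d). From now on assume (A$_1$).

**Step 2: the clock.** The $r_k$ are bounded, so by (15) the increment of $L$ over $J_k$ is at most $CH_kr_k$. By (T3), $L_T$ is tame, and the blocks with $|k|>n$ contribute at most $C\sum_{|k|>n}r_k$ in $L^{c/\kappa}$. By (18) and Lemma 3(3),
$$\operatorname{length}\eta^\lambda(J_k)\le C_\lambda r_k.\tag{19}$$
So $L^\lambda_T<\infty$, and Lemma 3(2) gives $L_t\rightsquigarrow L_t^\lambda$ for every $t\in[0,T]$. These functions are increasing, and $L^\lambda$ is continuous on the compact interval $[0,T]$. A finite grid therefore gives $L\rightsquigarrow L^\lambda$ uniformly.

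**Step 3: $p$-variation.** Choose $\varepsilon$ with $1-\varepsilon>1/p$. By Step 1, (15), (F2) and Lemma 3(4), $\eta\rightsquigarrow\eta^\lambda$ in $C^{1/p}(J_k)$ for each $k$. The same then holds in $p$-variation on $J_k$.

The $p$-variation seminorm is subadditive over adjacent intervals. On $J_k$ it is at most $H_kr_k$ for $\eta$, and at most $C_\lambda r_k$ for $\eta^\lambda$. Thus both curves extend continuously to $[0,T]$ and belong to $V^p$. Apply Lemma 3(2) to the curves frozen outside $\bigcup_{|k|\le n}J_k$, using (T3) for the error. This gives $\eta\rightsquigarrow\eta^\lambda$ in $V^p$.

**Step 4: time change.** The path $\bar\eta^\lambda$ is 1-Lipschitz. Comparing the two paths at the times $L_t$, and after time $L_T$, gives
$$\|\bar\eta-\bar\eta^\lambda\|_\infty\le\|\eta-\eta^\lambda\|_\infty+\|L-L^\lambda\|_\infty.\tag{20}$$
This proves (a).

**Step 5: Hölder norms.** Assume (A$_\theta$) with $\theta<1$, and choose $\varepsilon$ so that $\beta>\alpha$. Split a time interval into its intersections with the $J_k$. Then (16) and Hölder's inequality give
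$$[\bar\eta]_\beta^{1/(1-\beta)}\le\sum_kH_k^{2/(1-\beta)}\,r_k^{(1-d\beta)/(1-\beta)} .$$
For small $\kappa$ the exponent of $r_k$ lies in $[\theta,1]$. So $[\bar\eta]_\beta$ is tame by (T3), and Lemma 3(4) proves (b).

For (c), take $\phi=\mathrm{id}$ and $T=1$. By (15), the $(1-\varepsilon)$-Hölder seminorm of $t\mapsto\gamma(t^2)$ is at most $2\sum_{k\le0}2^{k\varepsilon}H_k$, which is tame. Now apply (F2) and Lemma 3(4).

Finally, the nonseparability of $V^p$ and $C^\alpha$ causes no measurability problem. For small $\kappa$, the bounds above hold with strictly better exponents, and $\bar\eta$ is eventually constant. The random paths therefore lie in separable subspaces, whose Borel sets are generated by the evaluation maps. ∎

## 8. Proof of Theorem 2

We use the main theorems of [AP]. They state that radial and multichordal SLE$_\kappa$, as simple capacity-parametrized curves with the uniform metric on $[0,\infty]$, satisfy the LDP with their Loewner energies as good rate functions. We apply §2.3 with these curves as $V$. Fix $v$ of finite energy. In the multichordal case we treat one component at a time.

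Call a law $\mathbb Q=\mathbb Q^\kappa$ on chords in $\mathbb D$ *dominated* if its density with respect to chordal SLE$_\kappa$ has $L^{5/4}$ norm at most $e^{C/\kappa}$. By Hölder's inequality, $\mathbb Q[A]\le e^{C/\kappa}\mathbb P[A]^{1/5}$, and tame variables remain tame under $\mathbb Q$. Natural length is defined under $\mathbb Q$ by absolute continuity.

**Lemma 10.** Let $t\in[0,\infty]$. If $\eta[0,t]$ is an initial segment of a chord with dominated law, then $v[0,t]$ has finite length and $L_t\rightsquigarrow\operatorname{length}v[0,t]$.

*Proof.* Let $M>I(v)$. Theorem 1(a) gives a compact set $\mathcal C$ of pairs $(\eta^\lambda,L^\lambda)$ with the following property. For each $\delta>0$ and small $\kappa$, the chord and its clock, in chordal time, are uniformly within $\delta$ of $\mathcal C$ except with probability $e^{-M/\kappa}$. Let $B_\delta$ be the event that this holds and that $V$ is within $\delta$ of $v$. It is nonempty for small $\kappa$, because $M>I(v)$.

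Take any sequence of outcomes in $B_{\delta_j}$ with $\delta_j\to0$, for any values of $\kappa$. Along a subsequence, the pairs converge to some $(\eta^\lambda,L^\lambda)\in\mathcal C$, and the chordal times corresponding to $t$ converge to some $u\in[0,\infty]$. Then $\eta^\lambda[0,u]=v[0,t]$ as sets. Both curves are simple, so their lengths agree. Thus $L_t\to L^\lambda_u=\operatorname{length}v[0,t]<\infty$ along the subsequence.

It follows that for each $\varepsilon>0$ there is $\delta>0$ such that $|L_t-\operatorname{length}v[0,t]|\le\varepsilon$ on $B_\delta$. ∎

It now suffices to prove two statements:

- $L_t\rightsquigarrow\operatorname{length}v[0,t]<\infty$ for all $t\in[0,\infty]$;
- $[\bar\eta]_\beta$ is tame for all $\beta<1$.

Indeed, monotonicity makes the first convergence uniform, and (20) and Lemma 3(4),(5) then finish the proof.

**Multichordal case.** For $\kappa\le8/3$, the density with respect to independent chordal SLEs is $\mathcal Z_\kappa^{-1}e^{\mathbf c\,\mathbf m/2}$. Here the central charge satisfies $\mathbf c\le0$, the loop term satisfies $\mathbf m\ge0$, and $\mathcal Z_\kappa\ge e^{-C/\kappa}$ [PW]. So the law of each component is dominated. Lemma 10 and Step 5 of §7 give both statements.

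**Radial case.** Identify $(\mathbb D;1,0)$ with $(\mathbb H;0,i)$. For chordal SLE put $Z_t=g_t(i)-W_t$, and let $\tau_n$ be the first time at which $\Upsilon_t=e^{-n}$. By [SW], the processes
$$M^\rho_t=\Upsilon_t^{-\rho(\rho+8-2\kappa)/(8\kappa)}(\operatorname{Im}Z_t)^{\rho(\rho+8-\kappa)/(4\kappa)}(\sin\arg Z_t)^{-\rho/\kappa}$$
are local martingales, and weighting by $M^{\kappa-6}$ gives radial SLE$_\kappa$ aimed at $i$, up to a time change. The time $\tau_n$ corresponds to radial time $n$.

Since $\operatorname{Im}Z_t\le1$, comparing exponents gives, for small $\kappa$,
$$(M_t^{\kappa-6})^{5/4}\le e^{Cn/\kappa}M_t^{-4},\qquad t\le\tau_n .$$
The positive local martingale $M^{-4}$ starts at 1. Hence $M^{\kappa-6}$ stopped at $\tau_n$ is bounded in $L^{5/4}$ by $e^{Cn/\kappa}$. So radial SLE run to time $n$ and then continued as chordal SLE has a dominated law $\mathbb Q_n$. Both statements therefore hold on bounded intervals of radial time.

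It remains to control the curve near its endpoint. By the radial Markov property, for $k\ge1$ we can write $\eta[k,k+1]=\phi_k(\gamma[\tau_1,\tau_2])$. Here $\gamma$ has law $\mathbb Q_4$, and $\phi_k$ is a random conformal map on $\mathbb H$ with $|\phi_k'(i)|=e^{1-k}/2$.

The Loewner equation gives $\partial_t\log\Upsilon_t\ge-4/(\operatorname{Im}Z_t)^2\ge-4/(1-4t)$ for $t<1/4$. So $\tau_1\ge1/16$. By Koebe's quarter theorem,
$$\operatorname{dist}(i,\gamma[0,\tau_4])\le2e^{-4}<\tfrac12e^{-2}\le\operatorname{dist}(i,\gamma[0,\tau_2]).$$
Thus $\operatorname{Im}\gamma\le2$ at some time after $\tau_2$, lying in $J_N$ say. By Corollary 8, $2^N\le2H_N$. Hence $2^N\le\sup_{j\ge-1}2^{2-j}H_j^2$, which is tame by (T3).

The interval $[\tau_1,\tau_2]$ is covered by $J_{-1},\dots,J_N$. For the map $\phi_k$, (F5) gives $r_j\le C4^je^{-k}$ for $j\ge-1$. Also
$$\sum_{j=-1}^N16^jH_j^2\le32^N\sum_{j\ge-1}2^{-j}H_j^2,$$
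which is tame. Summing (15) and (16) over $j$ gives uniformly tame variables $\tilde H_k$ with two properties. First, $L_{k+1}-L_k\le\tilde H_ke^{-k}$. Second, for small $\kappa$, the $\beta$-Hölder seminorm of $\bar\eta$ on $[L_k,L_{k+1}]$ is at most $\tilde H_ke^{-k(1-\beta)/2}$.

Summing over $k$ shows that $[\bar\eta]_\beta$ is tame. Lemma 3(3) shows that $v$ has finite length, and Lemma 3(2) gives $L_\infty\rightsquigarrow\operatorname{length}v$. ∎
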